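# Uniform asymptotics and scalings for multichain product-form networks via log-concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed BCMP network with $R$ chains is compared with the open system having the same mean populations. For single-server and infinite-server queues, the total variation distance between the two systems, observed on any set $A$ of queues, is at most $CR\sqrt h$. Here $h$ is the share of $A$ in the covariance of the open system and $C$ is an absolute constant. Nothing is assumed about loads, bottlenecks or size. The bound is optimal in both $R$ and $h$, and for fixed $R$ the condition $h\to0$ is also necessary. For one chain with load-dependent rates, we sharpen the scaling theorems of Fayolle and Lasgouttes and extend them across the critical window.

## 1 Introduction

Large closed networks, such as vehicle fleets or window-controlled communication systems, are often dimensioned as if their queues were independent. This raises the following problem.

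> *Given a closed network and a set of its queues, decide from the data whether these queues may be treated as independent, and bound the resulting error.*

The natural substitute is the open system with the same mean population (see Whitt [17]). Following Malyshev and Yakovlev [13], Fayolle and Lasgouttes [8] justified it for inhomogeneous networks and constructed *critical sequences*, which separate the saturated regime from the normal one. Their theorems concern one chain and marginals of fixed dimension. The finer ones require a gap between the largest load and the others, and they exclude a window around the critical population.

Fricker and Tibi [9] later treated finite capacities in normal traffic. Cator and Ferrari [6] proved weak convergence for log-concave weights, under a condition that prevents condensation. Total variation rates are known for conditioned sums of identically distributed variables (Diaconis and Freedman [7]) and of variables with comparable variances (see Rabenoro [16]).

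For several chains, expansions exist in particular regimes [5, 11, 14]. Anselmi, D'Auria and Walton [1] proved that the non-bottleneck queues of a *fixed* network become independent when the populations grow proportionally. Related problems for polytopes were studied by Gaussian approximation in [2, 10].

Our main result, Theorem 3, is a single inequality valid in all regimes. It needs no limit law, and the populations, the number of queues, the number of chains and the observed set may all vary. With a single chain, Theorem 5 allows load-dependent rates and gives the exact order of the error when no queue dominates.

Section 2 presents the model. The approximation theorems are in Section 3, and their consequences for scaling in Section 4. Section 5 checks the assumption made on load-dependent rates. Sections 6 and 7 contain applications and remarks. The longer proofs are in the Appendix.

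## 2 The model and an overview of the results

The network has $n$ queues and $R$ chains, with populations $M=(M_1,\dots,M_R)$, $M_r\ge1$. The state of queue $k$ is $Q_k\in\mathbb N^R$, and $|q|$ is the sum of the coordinates of $q$. The stationary law is [3]
$$
P(Q=q)=\frac1{Z(M)}\prod_{k=1}^n\left[\frac{|q_k|!}{\mu_k(1)\cdots\mu_k(|q_k|)}\prod_{r=1}^R\frac{\pi_{k,r}^{q_{k,r}}}{q_{k,r}!}\right],\qquad \sum_kq_k=M. \tag{1}
$$
The demands $\pi_{k,r}\ge0$ are arbitrary, provided each chain visits some queue and each queue is visited.

Queue $k$ is called *standard* if $\mu_k(q)=q\xi_k/(q+\xi_k-1)$ for some $\xi_k\in[1,\infty]$. The value $\xi_k=1$ gives the single-server BCMP queues, and $\xi_k=\infty$ the infinite-server queue. A network is standard if all its queues are.

### 2.1 Preliminaries

For $\lambda\in(0,\infty)^R$, let $X_1,\dots,X_n$ be independent, the law of $X_k$ being proportional to the $k$-th bracket in (1) times $\prod_r\lambda_r^{q_{k,r}}$. Put $S=\sum_kX_k$ and choose $\lambda$ so that $ES=M$.

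In a standard network this $\lambda$ exists and is unique. Indeed, $\log\lambda$ minimizes the strictly convex function
$$t\mapsto-\sum_k\xi_k\log(1-\pi_k\cdot e^t/\xi_k)-M\cdot t,$$
which tends to $+\infty$ at infinity and at the boundary of its domain. For other networks, the existence of $\lambda$ is assumed.

For a set $A$ of queues, let $S_A=\sum_{k\in A}X_k$ have mean $a_A$ and covariance matrix $V_A$. Write $m_A=|a_A|$, $V=\operatorname{Cov}S$ and $\|y\|^2=y^TV^{-1}y$. The two quantities to be compared are
$$
D(A)=d_{TV}\big((Q_k)_{k\in A},(X_k)_{k\in A}\big),\qquad h(A)=\operatorname{tr}(V^{-1}V_A)=E\|S_A-a_A\|^2 .
$$
The throughput of chain $r$ is $\lambda_r^*=Z(M-e_r)/Z(M)$. Finally, let $\mathcal P(x,z)=\prod_re^{-z_r}z_r^{x_r}/x_r!$, extended by $0$ when $z\not\ge0$.

**Lemma 1.**

(i) *$Q$ has the law of $X$ given $S=M$. The density of $(Q_k)_{k\in A}$ with respect to $(X_k)_{k\in A}$ is $L_A(S_A)$, where*
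$$L_A(s)=\frac{P(S_{A^c}=M-s)}{P(S=M)}.$$
*Hence $D(A)=E(1-L_A(S_A))_+$. Also $\lambda_r^*/\lambda_r=P(S=M-e_r)/P(S=M)$.*

(ii) *In a standard network, there are independent gamma variables $T_k$, with mean $1$ and shape $\xi_k$, given which the $X_{k,r}$ are independent Poisson variables of means $a_{k,r}T_k$. (If $\xi_k=\infty$, then $T_k=1$.) In particular,*
$$V_k=\operatorname{diag}(a_k)+a_ka_k^T/\xi_k .$$

(iii) *In a standard network,*
$$EQ_{k,r}=a_{k,r}\frac{P(S+Y=M-e_r)}{P(S=M)},$$
*where $Y$ is an independent single-server queue of mean $a_k/\xi_k$.*

*Proof.* Part (i) follows from (1). For (ii), note that $q!/(\mu_k(1)\cdots\mu_k(q))=ET_k^q$. So $X_k$ is a Poisson mixture over an exponentially tilted gamma law, and $a_{k,r}=\lambda_r\pi_{k,r}/(1-\lambda\cdot\pi_k/\xi_k)$.

For (iii), put $\Lambda=\sum_ka_kT_k$. Then $E[X_{k,r};S=M]=a_{k,r}E[T_k\mathcal P(M-e_r,\Lambda)]$, and size-biasing $T_k$ adds to it an independent exponential variable of mean $1/\xi_k$. ∎

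Parts (i) and (iii) follow [8]. Part (ii) is a probabilistic form of the integral representation of McKenna, Mitra and Ramakrishnan [14]. We call $\Lambda_A=\sum_{k\in A}a_kT_k$ the *intensity* of $S_A$.

### 2.2 Outline of the method

By Lemma 1, it is enough to show that the law of $S_{A^c}$ is nearly flat around its mean. Its shape does not have to be identified. In a standard network, this law is an explicit Stirling factor times a log-concave function, and concavity turns a rough lower bound near the mean into a Lipschitz estimate. For load-dependent rates, Fourier analysis is used when no queue dominates the variance. Otherwise we use the smoothness of the dominant queue.

**Remark.** The letters $c,C$ denote positive constants, and $u\asymp v$ means $cv\le u\le Cv$. For standard networks these constants, and those in $O(\cdot)$, are *absolute*. Constants $c_R,C_R$ depend on $R$ only.

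## 3 Local estimates and approximation theorems

### 3.1 Several chains

**Proposition 2.** *Let $U$ and $Y$ be independent, each a sum of finitely many independent standard queues ($Y=0$ is allowed). Assume that $b=EU$ has all coordinates at least $1/2$, and put $\|y\|_U^2=y^T(\operatorname{Cov}U)^{-1}y$. There is a number $p^\circ>0$, depending only on the law of $U$, such that*
$$P(U+Y=x)=p^\circ\,[1+O(R\delta)],\qquad \delta^2=E\|x-Y-b\|_U^2,$$
*for all $x\in\mathbb Z^R$ with $R\delta\le c$.*

*Proof.* See Appendix A.2. ∎

**Theorem 3.** *In every standard network, for every nonempty set $A$ of queues,*
$$
e^{-C_R/h(A)}\ \le\ D(A)\ \le\ CR\sqrt{h(A)}. \tag{2}
$$
*Moreover, each of the following estimates holds as soon as the argument of its $O$ is at most $c$:*
$$L_A(s)=1+O\big(R\sqrt{h(A)}+R\|s-a_A\|\big),\tag{3}$$
$$\lambda_r^*=\lambda_r\big[1+O(R\|e_r\|)\big],\qquad EQ_{k,r}=a_{k,r}\Big[1+O\big(R\|e_r\|+R\sqrt{h(\{k\})}\big)\Big].\tag{4}$$

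So, along any sequence of standard networks with $R$ fixed, $D(A)\to0$ *if and only if* $h(A)\to0$. Section 6.1 shows that the upper bound in (2) is attained, up to the constant.

*Proof.* Put $h=h(A)$, $B=A^c$ and $b=a_B$. For (3) and the upper bound in (2), we may assume that $R\sqrt h$ is small, and in particular $h\le1/3$. Then $V_A\le hV$ gives $V_B\ge V/2$, and
$$a_{A,r}\le (V_A)_{rr}\le2h(V_B)_{rr}\le2h(b_r+b_r^2).$$
Since $a_{A,r}+b_r\ge1$, this forces $b_r\ge1/2$.

Apply Proposition 2 twice with $U=S_B$. For $(Y,x)=(S_A,M)$ we have $\delta^2\le2h$. For $(Y,x)=(0,M-s)$ we have $\delta^2\le2\|s-a_A\|^2$. The quotient of the two estimates is (3). After enlarging $C$, the inequality
$$(1-L_A(s))_+\le CR\big(\sqrt h+\|s-a_A\|\big)$$
holds for all $s$. Taking expectations gives the upper bound in (2).

For (4), take $U=S$. The choice $(Y,x)=(0,M)$ shows that $p^\circ=P(S=M)$. Then take $x=M-e_r$, with $Y=0$ or with $Y$ as in Lemma 1(iii). In the latter case $E\|Y\|^2\le2h(\{k\})$.

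The lower bound in (2) is proved in Appendix A.3. ∎

### 3.2 One chain with load-dependent rates

Let $R=1$, $\sigma_A^2=V_A$ and $\sigma^2=V$, so that $h(A)=\sigma_A^2/\sigma^2$. Let $p_A$ and $p$ be the laws of $S_A$ and $S$. Write $\varphi_k$ for the characteristic function of $X_k-m_k$, and $\Delta f(x)=f(x+1)-f(x)$.

**Assumption H.** *There is $K\ge1$ such that each queue satisfies $E|X_k-m_k|^3\le K\sigma_k^2(1+\sigma_k)$ and is of one of two types.*

(a) *$\sigma_k\le K$, and $|\varphi_k(\theta)|\le\exp(-\sigma_k^2\theta^2/K)$ for $|\theta|\le\pi$.*

(b) *$\sigma_k\ge1$, $\sum_x|\Delta p_k(x)|\le K/\sigma_k$, $\sup_x|x-m_k|p_k(x)\le K$, and*
$$p_k(x)\ge\frac1{K\sigma_k},\qquad|\Delta p_k(x)|\le\frac K{\sigma_k^2}\qquad\text{for }|x-m_k|\le1+\frac{\sigma_k}K .$$

Section 5 shows that all nondecreasing service rates satisfy H with an absolute $K$, and that the queues used in [8] satisfy it too. Under H, constants depend on $K$ only. Define
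$$\beta=\sum_k\sigma_k^2(1+\sigma_k),\qquad \ell=\beta/\sigma^3 .$$
With $\sigma_*=\max_k\sigma_k$, we have
$$\max\{1/\sigma,(\sigma_*/\sigma)^3\}\le\ell\le(1+\sigma_*)/\sigma. \tag{5}$$

**Proposition 4.** *Under H, there are constants $\sigma_0,\ell_0>0$ such that the following hold for $\sigma\ge\sigma_0$.*

(i) *$(\sigma_B+|x-m_B|)\,p_B(x)\le C$ for all $B$ and $x$, and $p(M)\asymp1/\sigma$.*

(ii) *For $0<\eta\le1$ and all $B$, $P(|S_B-m_B|\le\eta\sigma)\ge c(\eta)$, provided $\sigma\ge\sigma_0(\eta)$.*

(iii) *Let $\sigma_B^2\ge\sigma^2/2$, and let $x_B$ be an integer nearest to $m_B$. Then*
$$|p_B(x)-p_B(x_B)|\le\frac C\sigma(\ell t+t^2),\qquad t=\frac{|x-m_B|}\sigma.$$
*If also $\ell\le\ell_0$, then $|\Delta^jp_B|\le C\sigma^{-1-j}$ for $j\le3$, and $|\Delta^2p_B(x_B)|\ge c\sigma^{-3}$.*

*Proof.* See Appendix A.4. ∎

**Theorem 5.** *Under H, there are constants $\sigma_0,\ell_0>0$ such that the following hold for $\sigma\ge\sigma_0$ and every $A$, with $h=h(A)$.*

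(i) *$D(A)\le C(h+\ell\sqrt h)$ and $|\lambda^*/\lambda-1|\le C\ell/\sigma$.*

(ii) *If $h\le1/2$, then $|L_A(s)-1|\le C(\ell t+t^2)$, where $t=(\sigma_A+|s-m_A|)/\sigma$.*

(iii) *If $\sigma_k^2\le\sigma^2/2$, then $|EQ_k/m_k-1|\le C(\ell t+t^2)$, where $t=(1+\sigma_k)/\sigma$.*

(iv) *If $\ell\le\ell_0$ and $\sigma_A\ge\sigma_0$, then*
$$D(A)\asymp h+\sigma_A\,|\lambda^*/\lambda-1|.$$

*Proof.* Let $B=A^c$. Since $p(M)=Ep_B(M-S_A)$, Proposition 4(i) and (iii) give (ii). The bound on $D(A)$ follows, and it is trivial for $h>1/2$. The bound on $\lambda^*$ follows from Proposition 4(iii) for the full set of queues, with $x=M-1$.

By (ii) with $A=\{k\}$,
$$|EQ_k-m_k|=\big|E[(X_k-m_k)(L_A(X_k)-1)]\big|\le C\sigma_k^2\Big(\frac\ell\sigma+\frac{1+\sigma_k}{\sigma^2}\Big).$$
Moreover $\sigma_k^4\le E|X_k-m_k|\,E|X_k-m_k|^3\le2Km_k\sigma_k^2(1+\sigma_k)$. This proves (iii).

For (iv), assume first that $h\le h_0$, a small constant. Put $y=M-S_A-x_B$. Then $|Ey|\le1/2$, and Rosenthal's inequality gives $E|y|^3\le C\sigma_A^3$. With $d_j=\Delta^jp_B(x_B)$, Newton's formula reads
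$$p_B(M-S_A)=d_0+d_1y+d_2\frac{y(y-1)}2+O\big((1+|y|)^3\sigma^{-4}\big).$$

Let $f$ be a real polynomial of degree at most $2$ whose largest coefficient has modulus $1$. The set $\{t\in[-3,3]:|f(t)|\le\varepsilon\}$ consists of at most two intervals, of total length $O(\sqrt\varepsilon)$. By Proposition 4(i), it contains $y/\sigma_A$ with probability $O(\sqrt\varepsilon+1/\sigma_A)$. Since $P(|y|\le3\sigma_A)\ge3/4$, we get $E|f(y/\sigma_A)|\asymp1$ when $\sigma_0$ is large.

Apply this to $2D(A)=E|p_B(M-S_A)-p(M)|/p(M)$. As $|d_2|\asymp\sigma^{-3}$, we obtain
$$D(A)\asymp\sigma\sigma_A|d_1|+h,$$
the remainder $O(h^{3/2})$ being absorbed when $h_0$ is small. On the other hand,
$$p(M)(1-\lambda^*/\lambda)=E\Delta p_B(x_B+y-1)=d_1+O(\sigma_A\sigma^{-3}).$$
This proves (iv) for $h\le h_0$.

Let now $h>h_0$. If $\ell_0$ is small enough, (5) shows that $A$ has a subset $A'$ with $h_0/2\le h(A')\le h_0$ and $\sigma_{A'}\ge\sigma_0$. Then $D(A)\ge D(A')\ge c$. By (i), the right side of (iv) is also of order $1$. ∎

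## 4 Scaling

The first result compares the mean queue lengths, whether or not the queues are saturated.

**Theorem 6.**

(i) *For every single-server queue $k$ of a standard network,*
$$\frac cR\le\frac{1+E|Q_k|}{1+m_k}\le11R .$$

(ii) *If $R=1$, H holds and $\sigma$ exceeds a constant, then $EQ_k\asymp m_k$ for every $k$.*

*Proof.* (i) Let $P^*$ denote conditioning on $S=M$. Since $E[T_k\mid X]=(1+|X_k|)/(1+m_k)$, the ratio to be bounded equals $E^*T_k$. Under $P^*$, the density of $T_k$ is
$$f(t)\propto e^{-t}\,E\,\mathcal P(M,a_kt+\Lambda_{\{k\}^c}),\qquad t\ge0 .$$
The function $\mathcal P(M,z)$ increases when $z$ moves towards $M=a_k+E\Lambda_{\{k\}^c}$. Hence Lemma 9(ii) of the Appendix gives, for $0<\varepsilon\le1/2$,
$$f((1-\varepsilon)t+\varepsilon)\ge e^{-8R\varepsilon+\varepsilon(t-1)}f(t).$$
Integration yields
$$P^*(T_k\ge\varepsilon)\ge(1-\varepsilon)e^{-8R\varepsilon}E^*e^{\varepsilon(T_k-1)} .$$
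With $\varepsilon=1/2$, Jensen's inequality gives $E^*T_k\le1+8R+2\log2\le11R$. With $\varepsilon=1/(2R)$, we get $P^*(T_k\ge1/(2R))\ge e^{-9/2}/2$.

(ii) If $(1+\sigma_k)/\sigma$ is below a small constant, use Theorem 5(iii). Otherwise $\sigma_k\ge c\sigma$ and queue $k$ is of type (b). The lower bound on $p_k$ then implies $m_k\ge\sigma_k/K$. With $B=\{k\}^c$,
$$|EQ_k-m_k|\le\frac{\sup_x|x-m_k|p_k(x)}{p(M)}\le C\sigma\le Cm_k,$$
$$P\Big(|Q_k-m_k|\le\frac{\sigma_k}{2K}\Big)\ge\frac{P(|S_B-m_B|\le\sigma_k/(2K))}{K\sigma_k\,p(M)}\ge c,$$
by Proposition 4(i) and (ii). On the last event, $Q_k\ge m_k/2$. ∎

For a single server, $1+m_k=1/(1-\lambda\cdot\pi_k)$. So, for fixed $R$, such a queue stays bounded in mean if and only if its load in the open system stays away from $1$. This is the multichain form of the dichotomy that [8] expresses by critical sequences. Furthermore, $V\ge\operatorname{diag}(M)$ turns (2) into
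$$
D(A)\le CR\,\Big(\frac{\sum_{k\in A}m_k(1+m_k)}{\min_rM_r}\Big)^{1/2}. \tag{6}
$$
A bounded number of non-saturated queues are therefore asymptotically independent as soon as $R^2=o(\min_rM_r)$, whatever happens in the rest of the network.

We now return to sequences of single-chain networks, in the notation of [8]. Let $\mathcal F$ be the nonempty set of queues for which $\mu_k=\liminf_q(\mu_k(1)\cdots\mu_k(q))^{1/q}$ is finite. For the others, put $\mu_k=\mu_k(1)$. Define
$$\rho_k=\lambda\pi_k/\mu_k,\qquad\lambda^0=\min_{k\in\mathcal F}\mu_k/\pi_k,\qquad\rho^0=\lambda/\lambda^0,\qquad w=1/(1-\rho^0),$$
and let $\mathcal F^0$ be the set where the minimum is attained. Put also
$$\gamma_k^2=\sum_j\frac{p_k(2j)p_k(2j+1)}{p_k(2j)+p_k(2j+1)}.$$
The following conditions come from [8]. They are understood uniformly in the network and in $\lambda<\lambda^0$, and our constants may depend on theirs.

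- **F1.** For each $t<1$, the queues with $\rho_k\le t$ and those outside $\mathcal F$ have $m_k$, $\gamma_k^2$ and $E|X_k-m_k|^j$ ($j=2,3,4$) all of order $\rho_k$.
- **F2.** For $k\in\mathcal F^0$, $Ee^{i\theta X_k}=\big(\frac{1-\rho^0}{1-\rho^0e^{i\theta}}\big)^{\xi_k}\psi_k(\theta)$, with $1\le\xi_k\le C$ and $|\psi_k'|\le C$. Also $E|X_k-m_k|^4\le Cw^4$.
- **F3.** For some fixed $t<1$, $\rho_k\le t\rho^0$ on $\mathcal F\setminus\mathcal F^0$.

**Theorem 7.** *Let $R=1$ and $M\to\infty$.*

(i) *Assume F1, and let $\rho^0$ be bounded away from $1$. Then $D(A)\le C(1+m_A)/M$ for all $A$, and $D(A)\asymp m_A/M$ as soon as $m_A$ exceeds a constant.*

(ii) *Assume F1–F3, with $\operatorname{Card}\mathcal F^0$ bounded and $\hat m=\sum_{k\notin\mathcal F^0}m_k(\lambda^0)\to\infty$. Put $d=M-\hat m$. For a bounded number of queues outside $\mathcal F^0$, the open system gives the means and the probability of any fixed state with relative error $O(\varepsilon)$. The values of $\varepsilon$, and the mean lengths in $\mathcal F^0$, are as follows.*

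| Population | $\varepsilon$ | Order of $1+EQ_k$, $k\in\mathcal F^0$ |
|---|---|---|
| $d\le-\sqrt{\hat m}$ | $1/M+M/\lvert d\rvert^3$ | $\hat m/\lvert d\rvert$ |
| $\lvert d\rvert\le\sqrt{\hat m}$ | $1/\sqrt{\hat m}$ | $\sqrt{\hat m}$ |
| $d\ge\sqrt{\hat m}$ | $1/d$ | $d$ |

*Proof.* Assumption H holds by Lemma 8 below. In (i), we have $\sigma_A^2\asymp m_A$ and $\beta\asymp\sigma^2\asymp M$, so Theorem 5(i) and (iv) give the result.

In (ii), each $k\in\mathcal F^0$ has $m_k=\xi_kw+O(1)$ and $1+m_k\asymp1+\sigma_k\asymp w$, by Lemma 8 and its proof. Let $\hat m(\lambda)=\sum_{k\notin\mathcal F^0}m_k(\lambda)$. By F1 and F3,
$$\lambda\,\hat m'(\lambda)=\sum_{k\notin\mathcal F^0}\sigma_k^2\asymp\hat m(\lambda)\asymp\rho^0\hat m .$$
Integrating, $\hat m-\hat m(\lambda)=\kappa\hat m/w$ with $\kappa\asymp1$. Therefore
$$d=w\sum_{k\in\mathcal F^0}\xi_k-\kappa\hat m/w+O(1).$$
Solving this quadratic equation shows that $w$ has the order given in the last column. Also $\sigma^2\asymp M+w^2\to\infty$ and $\beta\le C(M+w^3)$. Theorem 6(ii) now gives the last column. By Theorem 5(ii), (iii) and (5), the relative errors are
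$$O(\ell/\sigma)=O\big((M+w^3)/(M+w^2)^2\big).$$
This gives the middle column. For the first row, note that $M\asymp\hat m$ when $w\ge2$. ∎

Part (i) corresponds to the subcritical case of the main theorem of [8]. The upper bound $O(1/M)$ for a fixed set becomes an exact order for large sets.

The middle row of the table is not covered in [8]. In the other two rows, write $|d|=\theta\hat m$. Below the window, the term $1/(M^2\theta^4)$ of [8] is reduced by at least a factor $\theta$. Above it, only the term $1/(\theta\hat m)$ of the three-term bound of [8] remains.

## 5 Checking the regularity assumption

**Lemma 8.**

(i) *Every queue with nondecreasing service rates, of finite or infinite capacity, satisfies H with an absolute $K$.*

(ii) *For fixed $t$, the queues described in F1 satisfy H, with type (a).*

(iii) *Under F1 and F2, the queues of $\mathcal F^0$ satisfy H, and $1+\sigma_k\asymp w$.*

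*Proof.* We drop the index $k$.

(i) The law $p$ is log-concave. The estimates needed are of a familiar kind (compare [4]). Let $j$ be a mode, $u=p(j)$, $v=\max p(j\pm1)$ and $N=\lceil e/u\rceil$. Then $p(j\pm N)\le1/N\le u/e$, so $p(j\pm i)\le ue^{1-i/N}$ for all $i\ge0$. Together with Chebyshev's inequality, this gives
$$u\asymp\frac1{1+\sigma},\qquad E|X-m|^3\le C(1+\sigma)^3,\qquad|x-m|p(x)\le C .$$
By unimodality, $\sum|\Delta p|=2u$.

Suppose that $\sigma$ exceeds a large absolute constant. Then
$$E(X-m)_\pm\ge\frac{\sigma^4}{2E|X-m|^3}\ge c\sigma .$$
The Paley–Zygmund and Chebyshev inequalities provide points $x_\pm$ with $\pm(x_\pm-m)\ge c\sigma$ and $p(x_\pm)\ge c/\sigma$. Hence $p\asymp1/\sigma$ on $[m-c\sigma,m+c\sigma]$. By concavity, $|\Delta\log p|\le C/\sigma$ on the middle half of this interval. The queue is of type (b).

Suppose now that $\sigma$ is bounded, so $u\asymp1$. Then $E|X-j|^s\le Cv$ for $s=2,3$. This follows from geometric decay if $v\le u/2$, and it is trivial otherwise. With $X'$ an independent copy of $X$,
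$$\sigma^2=\tfrac12E(X-X')^2\ge uv,\qquad1-|\varphi(\theta)|^2=E[1-\cos\theta(X-X')]\ge2uv(1-\cos\theta).$$
So $\sigma^2\asymp v$, and both the moment condition and (a) hold.

(ii) Since $\sigma^4\le E|X-m|^4\le C\sigma^2$, the variance is bounded. Then use Gnedenko's inequality $|\varphi(\theta)|\le\exp(-\gamma^2\theta^2/5)$ for $|\theta|\le\pi$, which is proved in the appendix of [8].

(iii) By (ii), we may assume that $w$ is large. Let $\nu$ be the negative binomial law appearing in F2. By (i) it is of type (b), with standard deviation of order $w$. We have $m=\xi w+O(1)$ and $p=\nu*(\hat\psi_j)$, where the Fourier coefficients of $\psi$ satisfy $\sum\hat\psi_j=1$ and $\sum j^2|\hat\psi_j|^2\le C$. By the Cauchy–Schwarz inequality,
$$\sum_j|\hat\psi_j|\le C,\qquad|j\hat\psi_j|\le C,\qquad\sum_j|\hat\psi_j|\min(1,|j|/w)\le Cw^{-1/2}.$$
The first two bounds give $\sum|\Delta p|\le C/w$ and $|x-m|p(x)\le C$. For $|x-m|\le cw$, we also get
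$$p(x)=\nu(x)+O(w^{-3/2})\ge\frac cw,\qquad|\Delta p(x)|\le\frac C{w^2}+\sup_{|j|\ge cw}|\hat\psi_j|\sum|\Delta\nu|\le\frac C{w^2}.$$
The lower bound on $p$ implies $\sigma\ge cw$. The fourth moment bound implies $\sigma\le Cw$ and $E|X-m|^3\le Cw^3$. ∎

## 6 Applications

### 6.1 A network attaining the bound

Fix $R$ and a rational $0<\varepsilon\le1/R$, and let $N\to\infty$ with $\varepsilon N$ an integer. Consider the following single-server queues:

- for each chain $r$, a private queue of mean $Ne_r$;
- $R$ shared queues, each of mean $(N/R)\mathbf 1$;
- a test queue, numbered $0$, of mean $\varepsilon Ne_1$.

These means are obtained with $\pi_k=a_k/(1+m_k)$, $\lambda=\mathbf 1$ and $M=2N\mathbf 1+\varepsilon Ne_1$. Let $A=\{0\}$. Since $V\ge N^2\,\mathrm{Id}$, we have $h(A)\le\varepsilon^2+\varepsilon/N\le2\varepsilon^2$.

A direct integration shows that $\Lambda_{A^c}/N$ has the bounded continuous density
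$$f(x)\propto e^{-\sum_rx_r}(\min_rx_r)_+^R .$$
Let $\Gamma$ have density $\mathcal P(M,\cdot)$. Then $P(S=M\mid T_0=t)=N^{-R}Ef(\Gamma/N-\varepsilon te_1)$, and $\Gamma/N\to2\cdot\mathbf 1+\varepsilon e_1$ in probability. So the density of $T_0$ given $S=M$ converges in $L^1$ to a multiple of $e^{-t}G(t)$, where
$$G(t)=e^{\varepsilon(t-1)}\big(1-\tfrac\varepsilon2(t-1)_+\big)_+^R\le e^2 .$$
The distance from this limit to the exponential law is at least $E|G(T)-G(T')|/(4e^2)$, with $T,T'$ independent and exponential.

For $R\ge4$, this is at least $cR\varepsilon$, because $G\ge e^{-\varepsilon}$ on $[0,1]$ and $G\le e^{-(R-2)\varepsilon}$ on $[3,\infty)$. For $R\le3$, the variation of $G$ on $[0,1]$ gives the same conclusion.

The law of $T_0$ given $X_0$ is unchanged by conditioning on $S=M$. Hence $D(A)$ is at least the distance between the two laws of $T_0$, and for large $N$,
$$D(A)\ge cR\varepsilon\ge c'R\sqrt{h(A)}.$$
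Neither the factor $R$ nor the exponent $1/2$ in (2) can be improved.

### 6.2 A vehicle network with several fleets

In the vehicle model of [8], stations are single-server queues and journeys are infinite-server queues. Let $R$ fleets share the stations, each with its own routing and travel times. Station $k$ is nonempty with probability $\sum_r\lambda_r^*\pi_{k,r}$. Since $\|e_r\|^2\le1/M_r$, (4) gives
$$P(\text{a vehicle is available at }k)=\lambda\cdot\pi_k\,\Big[1+O\big(R/\sqrt{\min_rM_r}\big)\Big]$$
whenever $\min_rM_r\ge CR^2$. This holds uniformly over stations and demand patterns. For $R=1$, it includes the critical fleet size recommended in [8].

## 7 Concluding remarks

With several chains, only standard queues have been treated, and multiserver stations remain open. The lower bound in (2) is there to prove necessity, and we do not claim that its form is optimal.

With one chain, singularities of order $\xi_k<1$ are left out, as they are in [8]. The fourth moment bound in F2 is imposed in [8] only when the number of bottlenecks is unbounded. It holds for the concrete queues considered there. Finally, [8] gives equivalents for the normalizing constant and for the means of saturated queues. Our weaker assumptions do not yield those equivalents.

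## Appendix

### A.1 A lemma on log-concave vectors

We use the following facts. Marginals of log-concave functions are log-concave (Prékopa [15]). A real log-concave variable of variance $1$ has density at most $1$, and it exceeds its mean with probability at least $1/e$ (Lovász and Vempala [12, Section 5]). Parts (i) and (iii) of the next lemma are variants of estimates in [12].

Let $\Lambda$ be log-concave in $\mathbb R^R$, with mean $b$, covariance $W$, and log-concave density $f$ on its affine hull. A point is called *central* if it equals $b+W\theta$ with $\theta^TW\theta\le1/81$.

**Lemma 9.** *Let $w$ be central.*

(i) *$f(w)\ge e^{-6R}\sup f$.*

(ii) *For measurable $\Phi\ge0$ and $0<\varepsilon\le1/2$,*
$$E\Phi((1-\varepsilon)\Lambda+\varepsilon w)\le e^{8R\varepsilon}E\Phi(\Lambda).$$

(iii) *If $W$ is invertible, then $\sup f\ge c_R(\det W)^{-1/2}$ and*
$$f(b+z)\le C_R(\det W\cdot z^TW^{-1}z)^{-1/2}.$$

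*Proof.* After an affine change of variables, $\Lambda$ is centred with identity covariance in dimension $d\le R$, and $w$ lies in the Euclidean ball of radius $1/9$. The case $d=0$ is trivial.

From $\sqrt{f(z)f(z_0)}\le f((z+z_0)/2)$ we get $\int\sqrt{f\sup f}\le2^d$. So the complement of the convex set $\{f\ge e^{-6d}\sup f\}$ has probability at most $2^de^{-3d}<1/10$. If this complement contained $w$, it would contain an open half-space of probability at least $1/e-1/9>1/4$. This proves (i).

It follows that $f((1-\varepsilon)z+\varepsilon w)\ge f(z)^{1-\varepsilon}f(w)^\varepsilon\ge e^{-6R\varepsilon}f(z)$. A change of variables gives (ii), since $(1-\varepsilon)^{-d}\le e^{2R\varepsilon}$.

The first bound in (iii) follows from Chebyshev's inequality. For the second, $f\ge e^{-6R}f(z)$ on the convex hull of $z$ and the ball of radius $1/9$. This hull has volume at least $c_R\sqrt{z^Tz}$. ∎

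### A.2 Proof of Proposition 2

In this proof, $V=\operatorname{Cov}U$ and $\|\cdot\|=\|\cdot\|_U$. The intensity $\Lambda$ of $U$ is log-concave, because all $\xi_k\ge1$. Its covariance $W$ satisfies $V=\operatorname{diag}(b)+W$ and $W_{rr}\le b_r^2$. Hence
$$V_{rr}\le3b_r^2,\qquad|y_r|\le2b_r\|y\|. \tag{7}$$
Put $\kappa=180R$, and assume $\kappa\delta\le1/2$.

**Step 1: a log-concave extension.** Define
$$I(x,z)=\sum_r\Big(x_r\log\frac{x_r}{z_r}-x_r+z_r\Big),\qquad\tau(x)=\prod_r\frac{x_r^{x_r}e^{-x_r}}{\Gamma(x_r+1)},$$
with the usual conventions at $0$. Off the nonnegative orthants, set $I=+\infty$ and $\tau=0$. Then $\mathcal P(x,z)=\tau(x)e^{-I(x,z)}$. The function $I$ is jointly convex, and $0\le I(x,z)\le\sum_r(x_r-z_r)^2/z_r$. In one variable,
$$-1/x\le(\log\tau)'(x)\le0,\qquad\tau(x)\asymp(1+x)^{-1/2}. \tag{8}$$

By Prékopa's theorem, $F(x,y)=Ee^{-I(x,\Lambda+y)}$ is log-concave. If $N$ is an independent Poisson vector of mean $y\ge0$, then $P(U+N=x)=\tau(x)F(x,y)$. We set $p^\circ=\tau(b)F(b,0)$.

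Let $w$ be central. Lemma 9(ii) with $\varepsilon=1/2$, the convexity of $I$ and the inequality $e^{-I/2}\ge e^{-I}$ give
$$F\Big(\frac{x+x'}2,\frac{y+y'}2\Big)\ge e^{-4R-I(x',\,w+y')/2}\,F(x,y). \tag{9}$$

**Step 2: Lipschitz bounds.** For $a\ge0$, consider the concave function
$$\Phi_a(y_1,y_2)=\log\frac{F(a+b+y_1,\,a+y_2)}{F(a+b,\,a)} .$$
Let $\|y_1\|,\|y_2\|\le1/36$ and $\theta=2V^{-1}(y_1-y_2)$. Then $\theta^TV\theta\le1/81$, so $w=b+W\theta$ is central. Take
$$(x,y)=(a+b,a),\qquad (x',y')=(a+b+2y_1,\,a+2y_2)$$
in (9). We have $x'-(w+y')=\operatorname{diag}(b)\theta$. By (7) and $|(W\theta)_r|\le b_r/9$, both $x'$ and $w+y'$ are at least $b/2$. Thus $I(x',w+y')\le2\sum_rb_r\theta_r^2\le1$, and $\Phi_a(y_1,y_2)\ge-5R$.

Since $\Phi_a(0,0)=0$, concavity yields
$$\Phi_a(y_1,y_2)\ge-\kappa\max(\|y_1\|,\|y_2\|)\qquad\text{for }\|y_1\|,\|y_2\|\le1/36. \tag{10}$$
Consequently a supergradient $(u,v)$ at the origin satisfies
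$$\Phi_a(y_1,y_2)\le u\cdot y_1+v\cdot y_2\ \text{ everywhere},\qquad u^TVu\le\kappa^2,\quad v^TVv\le\kappa^2. \tag{11}$$

**Step 3: the lower bound.** By (7), (8) and (10) with $a=0$, every integer point $b+y$ with $\|y\|\le1/36$ satisfies
$$P(U=b+y)\ge p^\circ\big(1-(\kappa+2R)\|y\|\big).$$
For larger $\|y\|$ the right side is negative, so the inequality always holds. Averaging over $y=x-Y-b$ gives $P(U+Y=x)\ge p^\circ(1-182R\delta)$.

**Step 4: reduction to a Poisson vector.** From now on $a=EY$ and $y_0=x-a-b$. Since $\delta^2=\|y_0\|^2+\operatorname{tr}(V^{-1}\operatorname{Cov}Y)$, we have
$$\|y_0\|\le\delta,\qquad\operatorname{Cov}Y\le\delta^2V,\qquad a_r\le3\delta^2b_r^2. \tag{12}$$
Let $\Lambda_Y$ be the intensity of $Y$. With $v$ as in (11), write $v\cdot(\Lambda_Y-a)=\sum_kt_k(T_k-1)$, the sum running over the queues of $Y$. By (12), $\sum_kt_k^2/\xi_k\le\kappa^2\delta^2\le1/4$. For $|t|\le\xi_k/2$,
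$$\log Ee^{t(T_k-1)}=-\xi_k\log(1-t/\xi_k)-t\le t^2/\xi_k .$$
Using (11) and then (10), we obtain
$$P(U+Y=x)=\tau(x)\,EF(x,\Lambda_Y)\le e^{2\kappa\delta+\kappa^2\delta^2}\,\tau(x)F(x,a). \tag{13}$$

**Step 5: tilting the Poisson vector.** Now let $u$ be the vector given by (11) for $\Phi_0$, and put $\chi(t)=e^{-t}-1+t$. Let $N$ and $N'$ be Poisson vectors with means $a_r$ and $a'_r=a_re^{-u_r}$. Then
$$
\begin{aligned}
\tau(x)F(x,a)&=E[\tau(x-N)F(x-N,0)]\\
&\le F(b,0)\,e^{\kappa\delta}\,E[\tau(x-N)e^{-u\cdot(N-a)}]\\
&=F(b,0)\,e^{\kappa\delta+\sum_ra_r\chi(u_r)}\,E\tau(x-N').
\end{aligned}\tag{14}
$$

Large negative coordinates of $u$ need a separate bound. Apply (9) at the point $(b,0)$, with $w=b$, $y'=0$ and $x'_r=b_re^{-u_r}$. Combined with (11), this gives
$$\sum_rb_r\chi(u_r)=-u\cdot(x'-b)-I(x',b)\le8R .$$
Let $J=\{r:u_r<-1\}$. On $J$ we have $\chi(u_r)\le e^{-u_r}\le4\chi(u_r)$, so
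$$\sum_{r\in J}b_re^{-u_r}\le32R. \tag{15}$$
Off $J$, we have $\chi(u_r)\le u_r^2$ and $|e^{-u_r}-1|\le2|u_r|$. Also $\sum_ra_ru_r^2\le\kappa^2\delta^2$ by (12). Therefore, by (12) and (15),
$$\sum_ra_r\chi(u_r)\le\kappa^2\delta^2+3(32R\delta)^2. \tag{16}$$

Put $\eta_r=\big(|x_r-a'_r-b_r|+\sqrt{a'_r}\,\big)/b_r$. The same inequalities and (7) give $\eta_r\le8\delta$ off $J$, and $\eta_r\le8\delta b_re^{-u_r}$ on $J$. Hence $\sum_r\eta_r\le264R\delta$, which we may assume to be at most $1/4$.

**Step 6: the Stirling factor.** The expectation $E\tau(x-N')$ factorizes over the coordinates. Fix $r$ and drop it from the notation. When $x-N'\ge b/2$, (8) gives
$$\tau(x-N')/\tau(b)\le1+C|x-N'-b|/b,$$
and the right side has expectation at most $1+C\eta$.

The Poisson probabilities decrease beyond $a'$. So, for an integer $i>a'$,
$$a'=\operatorname{Var}N'\ge P(N'=i)\,(i-a')^3/3 .$$
If $0\le j<b/2$, then $x-j\ge a'+b/4$, and thus $P(N'=x-j)\le C\eta^2/b$. By (8), $\sum_{0\le j<b/2}\tau(j)/\tau(b)\le Cb$. These values of $x-N'$ therefore contribute $O(\eta^2)$.

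Multiplying over $r$ gives $E\tau(x-N')\le\tau(b)e^{CR\delta}$. With (13), (14) and (16), this shows that $P(U+Y=x)\le p^\circ e^{CR\delta}$. ∎

### A.3 Proof of the lower bound in Theorem 3

We raise the intensity of $A$, at a bounded entropy cost, until the event $S=M$ becomes much less likely.

Let $\Gamma$ have density $\mathcal P(M,\cdot)$, so that its mean is $M+\mathbf 1$ and its covariance is $\operatorname{diag}(M+\mathbf 1)$. For an independent log-concave intensity $\Lambda'$, the vector $\Gamma-\Lambda'$ has the log-concave density $g'(y)=E\mathcal P(M,\Lambda'+y)$. The value $g'(0)$ is the probability that the total population equals $M$. Let $H'$ be the covariance of $\Gamma-\Lambda'$. Unprimed letters refer to the intensity $\Lambda$ of $S$, so $V\le H=V+\mathrm{Id}\le2V$.

For $z\ge0$,
$$\mathcal P(M,z+\mathbf 1)\le\mathcal P\big(M,\tfrac12(z+\mathbf 1+M)\big)\le e^{R/2}\,\mathcal P\big(M,\tfrac12(z+M)\big).$$
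By Lemma 9(ii), $g(\mathbf 1)\le e^{5R}g(0)$. Since $\mathbf 1$ is the mean of $g$, Lemma 9(i) and (iii) give $g(0)\ge c_R(\det H)^{-1/2}$.

Suppose that $H'\ge H$ and $E\Lambda'=M+y$, and put $z=y-\mathbf 1$. The quantity $\det H\cdot z^TH^{-1}z$ increases with $H$, since it is $z^Tz$ times the determinant of the compression of $H$ to $z^\perp$. By Lemma 9(iii), $g'(0)\le C_R\,g(0)/\|z\|$. As $\|\mathbf 1\|\le\sqrt R$, there is a constant $t_R$ such that
$$\|y\|\ge t_R\quad\Longrightarrow\quad g'(0)\le g(0)/20. \tag{17}$$

Write
$$h=h(A)=\sum_ra_{A,r}\|e_r\|^2+\sum_{k\in A}\|a_k\|^2/\xi_k .$$
In each of two cases we define laws $P'$ and $P''$ for $((T_k)_{k\in A},S_A)$. We denote by $\mathcal H$ the relative entropy of $P''$ with respect to $P$.

*First case: $a_{A,r}\|e_r\|^2\ge h/(2R)$ for some $r$.* Obtain $P'$ by adding $ue_r$ to the intensity of $S_A$, where $u=t_R/\|e_r\|$. Let $P''$ be $P'$ conditioned on $\Lambda_{A,r}\ge a_{A,r}/2$. This event has probability at least $1/5$ by Cantelli's inequality, because $\operatorname{Var}\Lambda_{A,r}\le a_{A,r}^2$. The relative entropy of the Poisson law of mean $z+u$ with respect to that of mean $z$ is at most $u^2/z$. Hence
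$$\mathcal H\le\log5+2u^2/a_{A,r}\le\log5+4Rt_R^2/h .$$

*Second case: $\sum_{k\in A}\|a_k\|^2/\xi_k\ge h/2$.* One of the $2R$ vectors $\theta=\pm V^{-1/2}e_r$ satisfies
$$v:=\sum_{k\in A}(\theta\cdot a_k)_+^2/\xi_k\ge h/(4R).$$
Obtain $P'=P''$ by multiplying each $T_k$, $k\in A$, by $1+t_k$, where $t_k=t_R(\theta\cdot a_k)_+/(v\xi_k)$. Then $\|y\|\ge\theta\cdot y=t_R$, and
$$\mathcal H=\sum_{k\in A,\ \xi_k<\infty}\xi_k\big(t_k-\log(1+t_k)\big)\le t_R^2/(2v)\le2Rt_R^2/h .$$

In both cases $H'\ge H$. By (17), $E'L_A(S_A)=g'(0)/g(0)\le1/20$, so $E''L_A(S_A)\le1/4$. The event $\mathcal E=\{L_A(S_A)<1/2\}$ therefore has $P''(\mathcal E)\ge1/2$. The entropy inequality
$$\mathcal H\ge P''(\mathcal E)\log(1/P(\mathcal E))-\log2$$
now gives $D(A)\ge P(\mathcal E)/2\ge e^{-2\mathcal H}/8$. Since $h\le R$, this is at least $e^{-C_R/h}$. ∎

### A.4 Proof of Proposition 4

**Step 1: characteristic functions.** For $|\theta|\le\pi$,
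$$|\varphi_k(\theta)|^2\le(1+c\sigma_k^2\theta^2)^{-1}. \tag{18}$$
This is clear for type (a). For type (b), the law has a component of weight at least $K^{-2}$ that is uniform on at least $\max(2,\sigma_k/K)$ consecutive integers. So $1-|\varphi_k(\theta)|\ge c\min(1,\sigma_k^2\theta^2)$. Summation by parts also gives $|\varphi_k(\theta)|\le C/(\sigma_k|\theta|)$. These two bounds imply (18).

**Step 2: balanced sets.** Call $B$ *balanced* if $\sigma_B\ge1$ and $\sigma_k\le\sigma_B/4$ for all $k\in B$. In that case, concavity gives
$$\log(1+c\sigma_k^2\theta^2)\ge\frac{16\sigma_k^2}{\sigma_B^2}\log\Big(1+\frac{c\sigma_B^2\theta^2}{16}\Big).$$
The Gaussian factors $e^{-\sigma_k^2\theta^2/2}$ also satisfy (18), and they differ from $\varphi_k$ by at most $C\sigma_k^2(1+\sigma_k)|\theta|^3$. Let $\beta_B=\sum_{k\in B}\sigma_k^2(1+\sigma_k)\le2\sigma_B^3$. Replacing the factors one at a time, as in [8], we get
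$$\Big|\prod_{k\in B}\varphi_k(\theta)-e^{-\sigma_B^2\theta^2/2}\Big|\le C\beta_B|\theta|^3(1+c\sigma_B^2\theta^2)^{-7}.$$
Let $g_B$ be the normal density with mean $m_B$ and variance $\sigma_B^2$. Fourier inversion yields, for $0\le j\le3$,
$$\Delta^jp_B=\Delta^jg_B+O(\beta_B\sigma_B^{-4-j})=O(\sigma_B^{-1-j}). \tag{19}$$
If $B$ is not balanced and $\sigma_B>4K$, it contains a queue of type (b) with $\sigma_k>\sigma_B/4$. We call this queue *dominant*.

**Step 3: the first bound of (i).** It is trivial when $\sigma_B\le4K$. Otherwise $\sigma_B\sup p_B\le C$, either by (19) or because a dominant queue has $\sup p_k\le K/\sigma_k$.

Let $z=|x-m_B|>0$. Split $B$ into two parts $B_1,B_2$. On the event $S_B=x$, one of the two partial sums deviates from its mean by at least $z/2$. The probability that $S_B=x$ and $S_{B_1}$ deviates is at most
$$(2\sigma_{B_1}/z)\sup p_{B_2}\le C\sigma_{B_1}/(z\sigma_{B_2}).$$
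If $B$ is balanced, choose parts that each carry at least a third of the variance, and use this bound twice. If $k$ is dominant, take $B_2=\{k\}$. The event where $X_k$ deviates then contributes at most $2K/z$. In both cases $p_B(x)\le C/z$.

**Step 4: proof of (iii).** If $B$ is balanced, (19) and (5) give
$$|\Delta p_B(x)|\le C\sigma^{-2}(\ell+|x-m_B|/\sigma).$$
Sum this between $x_B$ and $x$, using $|x-x_B|\le2|x-m_B|$.

If $k$ is dominant, then $\ell\ge c$. Write $\Delta p_B(x)=\sum_j\Delta p_k(j)\,p_{B\setminus k}(x-j)$, and let $|x-m_B|\le\sigma_k/(2K)$. The terms with $|j-m_k|\le\sigma_k/K$ contribute at most $K/\sigma_k^2$. For the other terms, Step 3 gives $p_{B\setminus k}(x-j)\le C/\sigma_k$, so they contribute at most $C/\sigma_k^2$. This proves the claim for such $x$. For the remaining $x$ we have $t\ge c$, and the bound $p_B\le C/\sigma$ suffices.

When $\ell\le\ell_0$, the set $B$ is balanced by (5). The last assertions of (iii) then follow from (19).

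**Step 5: proof of (ii).** Let $\varepsilon=c_1\eta^2$ with $c_1$ small, and let $\sigma$ be large in terms of $\eta$. Put $J=\{k\in B:\sigma_k>\varepsilon\sigma\}$. We claim that
$$P(|S_{B\setminus J}-m_{B\setminus J}|\le\eta\sigma/2)\ge c\eta .$$
If $\sigma_{B\setminus J}\le\eta\sigma/4$, this is Chebyshev's inequality. Otherwise it follows from the Berry–Esseen theorem, whose error is here $O(\varepsilon/\eta)$.

The set $J$ has at most $\varepsilon^{-2}$ elements, all of type (b). Each satisfies $|X_k-m_k|\le\eta\varepsilon^2\sigma/2$ with probability at least $c(\eta)$. Independence gives (ii).

**Step 6: the lower bound on $p(M)$.** If $\ell$ is below a small constant, the full set of queues is balanced, and (19) gives $p(M)\ge c/\sigma$. Otherwise, by (5), some queue of type (b) has $\sigma_k\ge c\sigma$. With $B=\{k\}^c$, part (ii) gives
$$p(M)\ge\frac{P(|S_B-m_B|\le\sigma_k/K)}{K\sigma_k}\ge\frac c\sigma .\qquad∎$$
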